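\documentclass[reqno,11pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Span}{\operatorname{Span}}
\newcommand{\G}{\mathcal{G}}

\begin{document}

\title{Loci of subcanonical points via periods and double covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\G_g^r\subset\mathcal{M}_{g,1}$ be the locus of non-hyperelliptic pointed curves $(C,p)$ such that $(2g-2)p$ is canonical and $h^0(C,(g-1)p)-(r+1)$ is even and non-negative.
Bastianelli and Pirola proved that its components have dimension at least $2g-1-\binom r2$, and that this bound is attained for $r=2$, $g\geq 6$ and for $r=3$, $g\geq 9$.
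We give a short proof of these results, which uses only smooth curves and needs no induction on the genus.
The locus is defined by rank conditions on a skew-symmetric matrix, whose derivative is given by periods of forms $f\,df'$.
On suitable double covers of hyperelliptic curves, the rank of this derivative can be read from the degrees of three polynomials.
\end{abstract}

\maketitle

\section{Introduction}

Subcanonical points are the Weierstrass points whose last gap is as large as possible, and each of them determines a theta-characteristic.
Namely, a point $p$ of a smooth complex projective curve $C$ of genus $g\geq 3$ is \emph{subcanonical} if some holomorphic 1-form has divisor $(2g-2)p$, and then $\mathcal{O}_C((g-1)p)$ is a square root of the canonical bundle.

Such pairs $(C,p)$ form a locus $\G_g\subset\mathcal{M}_{g,1}$ of pure dimension $2g-1$, whose components were classified by Kontsevich and Zorich \cite{KZ}.
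In particular, the non-hyperelliptic pairs with $h^0(C,(g-1)p)$ odd form a single irreducible component $\G_g^{\mathrm{odd}}$.
Bullock \cite{Bu} determined the Weierstrass gaps at the general point of each component.
Bastianelli and Pirola then turned to the special loci
\[
\G_g^r:=\left\{[C,p]\in\G_g\ \left|\
\begin{array}{l}
C\textrm{ is not hyperelliptic, and}\\
h^0(C,(g-1)p)\in\{r+1,\,r+3,\,r+5,\dots\}
\end{array}\right.\right\}
\]
and obtained the following bound, together with its sharpness in the first two non-trivial cases (see \cite[Theorems 1.1--1.3]{BP}).

\begin{theorem}\label{thm:bound}
For $r\geq 0$, every irreducible component of $\G_g^r$ has dimension at least $2g-1-\binom r2$.
\end{theorem}

\begin{theorem}\label{thm:two}
If $g\geq 6$, then $\G_g^2$ is non-empty and has pure dimension $2g-2$.
\end{theorem}

\begin{theorem}\label{thm:three}
If $g\geq 9$, then $\G_g^3$ is non-empty and has an irreducible component of dimension $2g-4$.
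\end{theorem}

In \cite{BP} the bound is deduced from that of Harris \cite{Ha}, and most of the work goes into sharpness.
This is proved by induction on $g$: one attaches an elliptic tail and smooths the resulting curve, by means of limit linear series, stable spin curves and a smoothing result of Farkas \cite{Fa}.
Ballico, Bastianelli and Benzo \cite{BBB} later proved sharpness for $r\geq 4$ and $g\geq\binom{r+2}{2}$.
They rely on \cite{BP} both for the cases $r=2,3$ and for the induction on the genus, and we know of no other proof of Theorems \ref{thm:two} and \ref{thm:three} in the literature.

\smallskip
The purpose of this paper is to prove the three theorems directly.
Let $1,f_1,\dots,f_k$ be a basis of the space $H^0(C,(g-1)p)$ of meromorphic functions.
Near $[C,p]$, the loci $\G_g^r$ are the degeneracy loci of a skew-symmetric $k\times k$ matrix, and this gives the bound.
The differential of the $(i,j)$ entry turns out to be the period vector of $f_i\,df_j$.
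Thus sharpness follows from a single curve with $k=r$ on which these forms are independent modulo exact forms.
We obtain such a curve as a double cover of a hyperelliptic curve of genus $\lfloor (g-1)/2\rfloor-r$, except for three pairs $(r,g)$, where we write down equations.

Beyond textbook material, we use two facts, neither of which concerns the loci $\G^r_g$ with $r\geq2$.
The first is that periods are local coordinates on strata of abelian differentials.
The second is the irreducibility of $\G_g^{\mathrm{odd}}$, which is also used in \cite{BP}, and which we need only for the purity in Theorem \ref{thm:two}.
We do not treat sharpness for $r\geq 4$, nor the complete gap sequences that \cite{BP} obtains as a by-product of the induction.

\smallskip
Several of the ideas have earlier sources.
The skew-symmetric matrix comes from the isotropic subspaces of Mumford \cite{Mu} and Harris \cite{Ha}.
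The formula for its derivative is a counterpart of Nagaraj's description of tangent spaces to loci of theta-characteristics by the Gaussian map \cite{Na}, which Farkas \cite{Fa} used to detect components of the expected dimension.
Double covers defined by quadratic differentials are standard (see e.g. \cite{KZ}), and Chen \cite[Section 3.4]{Ch} uses them to produce differentials of prescribed parity.
Finally, the method of solving a polynomial Pell equation by Riemann's existence theorem appears in work of Zannier (see \cite[Example 2.4]{BCZ}); for the relation of such equations to torsion points and differentials, see Gendron \cite{Ge}.

\smallskip
Section \ref{sec:prelim} gives the local equations and Section \ref{sec:examples} the curves.
The theorems are proved in Section \ref{sec:loci}.
In Section \ref{sec:minimal} we recover the additional fact on which the application to minimal surfaces in \cite{BP} depends.

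\section{Preliminaries}\label{sec:prelim}

\subsection*{Notation}
We work over $\mathbb{C}$.
We regard $H^0(C,np)$ as the space of functions which are regular off $p$ and have a pole of order at most $n$ at $p$.
A meromorphic 1-form is \emph{exact} if it is the differential of a meromorphic function.
A form with a single pole has no residue, so it is exact if and only if its periods over a basis of $H_1(C,\mathbb{Z})$ vanish.

\subsection{Period coordinates}
Let $\omega$ be a 1-form on $C$ with divisor $(2g-2)p$, and let $\mathcal{H}(2g-2)$ be the moduli space of such triples $(C,p,\omega)$.
We use the following standard theorem (see \cite{Ve,KZ}).
A neighbourhood of $(C,p,\omega)$ in $\mathcal{H}(2g-2)$ is the quotient of a $2g$-dimensional ball $B$ by a finite group.
The ball carries a holomorphic family $(C_b,p_b,\omega_b)$ inducing the quotient map, with fibre $(C,p,\omega)$ at $0\in B$, and the periods
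\[
c_\gamma(b):=\int_\gamma\omega_b,
\]
for $\gamma$ in a basis of $H_1(C,\mathbb{Z})$, are coordinates on $B$.

Since $\G_g=\mathcal{H}(2g-2)/\mathbb{C}^*$, codimensions in $\G_g$ near $[C,p]$ can be computed on inverse images in $B$.
We shrink $B$ whenever necessary.

\subsection{Local equations}
Taking a $(2g-1)$-th root of $(2g-1)\int_{p_b}\omega_b$, we get a local coordinate $u$ at $p_b$, holomorphic in $b$, such that $\omega_b=u^{2g-2}du$.
Consider the space of principal parts
\[
E:=\Span\big(u^{-1},\dots,u^{-(2g-2)}\big),\qquad (e,e'):=\Res_{u=0}\,ee'u^{2g-2}du .
\]
This symmetric form is non-degenerate, because $(u^{-i},u^{-j})$ is $1$ for $i+j=2g-1$ and $0$ otherwise.
If two meromorphic germs $f,f'$ have principal parts $e,e'\in E$, then $(e,e')=\Res_{p_b}ff'\omega_b$.

Let $W_b\subset E$ be the space of principal parts of elements of $H^0(C_b,(2g-2)p_b)$.
Since $h^0(C_b,(2g-2)p_b)=g$ for all $b$, the space $W_b$ has dimension $g-1$ and varies holomorphically.
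It is isotropic by the residue theorem, hence maximal isotropic.
So is $L_0:=\Span(u^{-1},\dots,u^{-(g-1)})$, and
\begin{equation}\label{eq:intersection}
W_b\cap L_0\cong H^0(C_b,(g-1)p_b)/\mathbb{C}.
\end{equation}

\begin{proposition}\label{prop:matrix}
Let $L\subset E$ be a maximal isotropic subspace, and let $f_1,\dots,f_k\in H^0(C,(2g-2)p)$ be functions whose principal parts $e_1,\dots,e_k$ are a basis of $W_0\cap L$.
There is a holomorphic skew-symmetric $k\times k$ matrix $A=(a_{ij})$ on $B$, with $A(0)=0$, such that
\begin{itemize}
\item[(i)] $\dim (W_b\cap L)=\dim\ker A(b)$ for all $b\in B$;
\item[(ii)] a linear combination $\sum_{i<j}\lambda_{ij}\,da_{ij}$ vanishes at $0$ if and only if $\sum_{i<j}\lambda_{ij}f_i\,df_j$ is exact on $C$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Complements of $W_0\cap L$ in $W_0$ and in $L$ are dual to each other.
Hence we can extend $e_1,\dots,e_k$ to a basis $e_1,\dots,e_{g-1},e_1^*,\dots,e_{g-1}^*$ of $E$ with $(e_i,e_j^*)=\delta_{ij}$, $(e_i^*,e_j^*)=0$ and
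\[
W_0=\Span(e_1,\dots,e_{g-1}),\qquad L=\Span(e_1,\dots,e_k,e_{k+1}^*,\dots,e_{g-1}^*).
\]
For $b$ near $0$, the space $W_b$ has a basis $e_i(b)=e_i+\sum_j a_{ij}(b)e_j^*$ with $a_{ij}(0)=0$, and isotropy gives $a_{ij}=-a_{ji}$.
A vector $\sum_i\mu_ie_i(b)$ lies in $L$ exactly when $\mu_i=0$ for $i>k$ and $\sum_i\mu_ia_{ij}(b)=0$ for $j\leq k$.
Thus $A:=(a_{ij})_{i,j\leq k}$ satisfies (i).

(ii) Extend $f_i$ to a holomorphic family of functions in $H^0(C_b,(2g-2)p_b)$ with principal parts $e_i(b)$.
On the universal cover of the family of curves, choose a lift $\tilde p_b$ of the marked section and put $s:=\int_{\tilde p_b}\omega_b$.
Away from the zeros of $\omega_b$, the pair $(s,b)$ is a system of local coordinates.
Fix a tangent vector to $B$ at $0$, and let a dot denote the derivative along it with $s$ held constant.
Near $\tilde p_0$ this amounts to holding $u$ constant.
As $a_{ij}(b)=(e_i(b),e_j)$, we get
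\[
\dot a_{ij}=\Res_{\tilde p_0}\theta,\qquad\textrm{where }\theta:=\dot f_i\,f_j\,\omega .
\]
The form $\theta$ lives on the universal cover of $C$, and is holomorphic away from the points over $p$.

A deck transformation $\gamma$ preserves $f_i$ and sends $s$ to $s+c_\gamma(b)$.
By the chain rule, $\gamma^*\dot f_i=\dot f_i-\dot c_\gamma\,df_i/\omega$, that is
\[
\gamma^*\theta-\theta=-\dot c_\gamma\,f_j\,df_i .
\]
Integrate $\theta$ around a fundamental $4g$-gon having $\tilde p_0$ in its interior, with sides $\alpha_\nu,\beta_\nu,\alpha_\nu^{-1},\beta_\nu^{-1}$.
Pairing the sides as in Riemann's bilinear relations, and using that $f_i\,df_j+f_j\,df_i$ is exact, we find
\[
2\pi\sqrt{-1}\;\dot a_{ij}=\sum_{\nu=1}^g\left(\dot c_{\alpha_\nu}\int_{\beta_\nu}f_i\,df_j-\dot c_{\beta_\nu}\int_{\alpha_\nu}f_i\,df_j\right).
\]
Since the $c_{\alpha_\nu},c_{\beta_\nu}$ are coordinates on $B$, assertion (ii) follows.
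\end{proof}

Accordingly, we say that $[C,p]\in\G_g$ is \emph{$r$-transverse} if $C$ is not hyperelliptic and $H^0(C,(g-1)p)$ has a basis $1,f_1,\dots,f_r$ such that the forms $f_i\,df_j$, $i<j$, are linearly independent modulo exact forms.
The first condition holds as soon as $2$ is a gap at $p$, because a subcanonical point of a hyperelliptic curve is fixed by the involution.

\section{Examples}\label{sec:examples}

In this section we construct $2$-transverse points for all $g\geq 6$ and $3$-transverse points for all $g\geq 9$.

We start from a curve $D$ of genus $h\geq 1$ with affine equation $y^2=F(x)$, where $F$ is monic and squarefree of degree $2h+2$.
Let $q,\bar q$ be its points at infinity, with $y/x^{h+1}$ equal to $1$ at $q$.
The form $dx/y$ has divisor $(h-1)(q+\bar q)$.
The basis $x^i\,dx/y$, $0\leq i<h$, shows that no non-zero holomorphic form vanishes at $q$ to order $h$ or more.

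Let $P_i(x)$ be the polynomial part of the expansion of $x^iy$ at $q$ in decreasing powers of $x$.
It is monic of degree $h+1+i$.
The function
\[
\varphi_i:=P_i(x)+x^iy\qquad(i\geq 0)
\]
is regular at $\bar q$, where the expansion of $y$ changes sign.
So its only pole is $q$, of order $h+1+i$.
By Riemann--Roch, $1,\varphi_0,\dots,\varphi_{r-1}$ is a basis of $H^0(D,(h+r)q)$.

\begin{lemma}\label{lem:independent}
The form $\varphi_0\,d\varphi_1$ is not exact.
If $h\geq 3$, or if $F=x^6+x$, then $\varphi_0\,d\varphi_1$, $\varphi_0\,d\varphi_2$, $\varphi_1\,d\varphi_2$ are linearly independent modulo exact forms.
\end{lemma}

\begin{proof}
The forms $P_i\,dP_j$ and $x^iy\,d(x^jy)$ belong to $\mathbb{C}[x]\,dx$, so they are exact.
Integrating $P_i\,d(x^jy)$ by parts, we obtain
\[
\varphi_i\,d\varphi_j\equiv G_{ij}\,y\,dx,\qquad G_{ij}:=x^iP_j'-x^jP_i'=(j-i)\,x^{h+i+j}+\cdots
\]
modulo exact forms.
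Thus $G_{01},G_{02},G_{12}$ have degrees $h+1,h+2,h+3$.

Suppose that $G\,y\,dx$ is exact for a polynomial $G\neq0$.
Taking the part of a primitive which is odd in $y$, we may write $G\,y\,dx=d(Sy)$ with $S\in\mathbb{C}[x]$.
At a point where $y=0$ we have $dy\neq0$, so $S$ vanishes there.
Hence $S=S_1F$ for some polynomial $S_1$, and
\[
G=S_1'F+\tfrac32\,S_1F'.
\]
It follows that $\deg G\geq 2h+1$, with equality only if $G$ is a scalar multiple of $F'$.
This proves the first assertion, and also the second when $h\geq 3$.

If $F=x^6+x$, then $y=x^3+\frac12x^{-2}+\cdots$ at $q$, so $P_0,P_1,P_2$ are $x^3,x^4,x^5+\frac12$.
Then $G_{01},G_{02},G_{12}$ are $x^3,2x^4,x^5$, and their span does not contain $F'=6x^5+1$.
\end{proof}

\begin{lemma}\label{lem:quadratic}
Let $h\geq1$ and $g\geq 2h+2$.
For a suitable $F$, the curve $D$ carries a meromorphic quadratic differential $Q$ with divisor $(2g-3)q-\Delta$, where $\Delta$ is a sum of distinct points different from $q$.
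If $h=2$, one can take $F=x^6+x$.
\end{lemma}

\begin{proof}
If $h=2$, then for any $F$ the series $|(2g-3)q-2K_D|$ has degree $2g-7\geq5$.
So it is base-point-free, and we take $\Delta$ to be a general member.

For arbitrary $h$, consider the transpositions $(i,i+1)$ with $1\leq i\leq 2g-4$.
Let $\sigma_0$ be the product of those with $i$ odd.
Divide those with $i$ even into two sets of sizes $g-2-h$ and $h$, with products $\sigma_1$ and $\sigma_2$.
Each transposition occurs once in $\sigma_0\sigma_1\sigma_2$, which is therefore a $(2g-3)$-cycle.
By Riemann's existence theorem there is a connected cover of $\mathbb{P}^1$ of degree $2g-3$, with monodromy $\sigma_0,\sigma_1,\sigma_2$ over $0,1,2$, totally ramified over $\infty$, and unramified elsewhere.
It has genus $0$ by the Riemann--Hurwitz formula, so it is given by a polynomial $T(x)$.
Placing the unique simple root of $T$ at $x=0$, we have
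\[
T=xU^2,\qquad T-1=F_1V^2,
\]
where $F_1$ is monic and squarefree of degree $2h+1$, $F_1(0)\neq0$, and $U,V$ are polynomials with the same leading coefficient.

Take $F:=xF_1$ and $v:=xU+Vy$.
Then $v$ has a pole of order $g-1$ at $q$.
Since $(xU+Vy)(xU-Vy)=x$, the only zero of $v$ on the affine curve is a simple zero at $w=(0,0)$.
Therefore $v$ has divisor $w+(g-2)\bar q-(g-1)q$.
Choose a squarefree polynomial $R$ of degree $g-2h$ which is prime to $F$, and put
\[
Q:=\frac{1}{v\,R(x)}\left(\frac{dx}{y}\right)^2 .
\]
The order of $Q$ is $(2h-2)+(g-1)+(g-2h)=2g-3$ at $q$, and $(2h-2)-(g-2)+(g-2h)=0$ at $\bar q$.
On the affine curve, $Q$ has no zeros and only simple poles.
\end{proof}

\begin{example}[$r=2$ and $g\geq7$, or $r=3$ and $g\geq 11$]\label{ex:covers}
Put $N:=\lfloor (g-1)/2\rfloor$ and $h:=N-r$, so that $h\geq1$ if $r=2$, and $h\geq2$ if $r=3$.
Take $D$ and $Q$ as in Lemma \ref{lem:quadratic}, with $F=x^6+x$ when $h=2$.
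Let $\pi\colon C\to D$ be the double cover on which $\pi^*Q$ is the square of an anti-invariant 1-form $\omega$.
It is branched over $q+\Delta$, and over a point where $Q$ has odd order $m$, the form $\omega$ has order $m+1$.
Hence $\omega$ has divisor $(2g-2)p$, where $p$ is the point over $q$.
Thus $C$ has genus $g$ and $p$ is subcanonical.

The invariant part of $H^0(C,(g-1)p)$ is $\pi^*H^0(D,Nq)$.
If $f$ lies in the anti-invariant part, then $f\omega=\pi^*\eta$ for a holomorphic form $\eta$ on $D$, and $2\operatorname{ord}_q\eta+1\geq g-1$.
This gives $\operatorname{ord}_q\eta\geq N\geq h$, so $\eta=0$.
Therefore $H^0(C,(g-1)p)$ has the basis
\[
1,\ \pi^*\varphi_0,\ \dots,\ \pi^*\varphi_{r-1}.
\]
The first positive non-gap at $p$ is $2h+2\geq4$, so $C$ is not hyperelliptic.
A form on $D$ whose pull-back is exact is itself exact, as one sees by taking the invariant part of a primitive.
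By Lemma \ref{lem:independent}, the point $[C,p]$ is $r$-transverse.
\end{example}

\begin{example}[$(r,g)=(2,6)$, $(3,9)$, $(3,10)$]\label{ex:small}
Consider the following affine curves, which are smooth by the Jacobian criterion.
Their gap sequences at infinity also occur among the examples of \cite[Section 3]{BP}.
\[
\begin{array}{c|l|c|c|c}
g&\textrm{equations}&\textrm{pole orders of }x,y,z&\omega&n\\ \hline
6&y^4=x^5+1&4,\,5&dx/y^3&20\\
9&y^2=xz,\quad z^3=x^4+1&6,\,7,\,8&dx/(yz^2)&24\\
10&y^3=x^4+x,\quad z^2=x^3-1&6,\,8,\,9&dx/(y^2z)&18
\end{array}
\]
Let $C$ be the smooth completion.
At any point at infinity, the equations force the pole orders of the coordinates to be proportional to the listed ones, whose greatest common divisor is $1$.
Since $x$ has degree $4,6,6$ respectively, there is just one such point $p$, and the orders are as listed.
By adjunction, $\omega$ has no zeros or poles on the affine curve, and its order at $p$ is $10,16,18$.
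So the genus is as stated and $p$ is subcanonical.

The semigroups generated by the pole orders have the gaps
\[
\{1,2,3,6,7,11\},\qquad\{1,\dots,5,9,10,11,17\},\qquad\{1,\dots,5,7,10,11,13,19\}.
\]
There are $g$ gaps in each case, so these are the Weierstrass semigroups.
Hence $C$ is not hyperelliptic, and the coordinates together with $1$ are a basis of $H^0(C,(g-1)p)$.
Moreover, choosing one monomial for each non-gap gives a basis of the functions regular off $p$.

Let $\zeta$ be a primitive $n$-th root of unity.
Multiplying each coordinate of pole order $a$ by $\zeta^a$ defines an automorphism of $C$.
If $f,f'$ are distinct coordinates, with pole orders $a,a'$, then $f\,df'$ is an eigenvector with eigenvalue $\zeta^{a+a'}$.
The sums $a+a'$ are distinct and smaller than $n$, so it suffices to show that no single $f\,df'$ is exact.

A primitive would be a combination of $ff'$ and of monomials of smaller pole order, and the latter have other eigenvalues.
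We would then have $f\,df'=c\,d(ff')$, where $c=a'/(a+a')$ by comparison of leading terms.
This reads $a\,df'/f'=a'\,df/f$, so $f$ and $f'$ would vanish at the same points.
The equations show that no two coordinates do.
Thus $[C,p]$ is $r$-transverse.
\end{example}

\section{Loci of subcanonical points}\label{sec:loci}

\begin{proof}[Proof of Theorem \ref{thm:bound}]
Let $[C,p]\in\G_g^r$ and $k:=h^0(C,(g-1)p)-1$, so that $k-r$ is even and non-negative.
We may assume that no $C_b$ is hyperelliptic.
Let $A$ be the matrix of Proposition \ref{prop:matrix} for $L=L_0$.
Skew-symmetric matrices have even rank, so by \eqref{eq:intersection} the parity of $h^0(C_b,(g-1)p_b)$ is constant.
The inverse image of $\G_g^r$ in $B$ is then $A^{-1}(\Sigma)$, where $\Sigma$ is the variety of skew-symmetric $k\times k$ matrices with kernel of dimension at least $r$.

The pairs consisting of an $r$-dimensional subspace of $\mathbb{C}^k$ and a skew-symmetric form on the quotient make up a vector bundle over a Grassmannian.
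This bundle maps onto $\Sigma$, birationally because $k-r$ is even.
Hence $\Sigma$ is irreducible of codimension
\[
\binom k2-r(k-r)-\binom{k-r}2=\binom r2 .
\]
Every component of $A^{-1}(\Sigma)$ therefore has codimension at most $\binom r2$ in $B$.
As $\G_g$ has pure dimension $2g-1$, the bound follows.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:two} and \ref{thm:three}]
Let $r=2$ and $g\geq6$, or $r=3$ and $g\geq9$.
Examples \ref{ex:covers} and \ref{ex:small} provide an $r$-transverse point $[C,p]\in\G_g^r$.
At this point $k=r$, so $\Sigma=\{0\}$.
Thus the inverse image of $\G_g^r$ in $B$ is defined by the $\binom r2$ equations $a_{ij}=0$, whose differentials at $0$ are independent by Proposition \ref{prop:matrix}(ii).
Hence $\G_g^r$ has dimension $2g-1-\binom r2$ at $[C,p]$.
For $r=3$ this proves Theorem \ref{thm:three}.

For $r=2$ it shows that the closed subset $\G_g^2$ of the irreducible variety $\G_g^{\mathrm{odd}}$ is non-empty and proper.
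All its components then have dimension at most $2g-2$, and equality holds by Theorem \ref{thm:bound}.
\end{proof}

\section{The input for triply periodic minimal surfaces}\label{sec:minimal}

The results on odd minimal surfaces in \cite[Section 5]{BP} use one further fact about subcanonical points, which is derived there from the induction.
It is not needed for the theorems above, but it follows from the same examples.

\begin{proposition}
For every $g\geq6$ there is a point $[C,p]\in\G_g^2$ such that $h^0(C,(g-1)p)=3$ and $|(g-1)p|$ is base-point-free.
\end{proposition}

\begin{proof}
The series is base-point-free exactly when $g-1$ is a non-gap.
This holds for the $2$-transverse points of Section \ref{sec:examples} if $g=6$ or $g$ is odd.
So let $g\geq8$ be even, and take $[C,p]$ from Example \ref{ex:covers} with $r=2$.
The functions $\pi^*\varphi_0,\pi^*\varphi_1,\pi^*\varphi_2$ have pole orders $g-4,g-2,g$.
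Let $H\subset B$ be the hypersurface where $h^0(C_b,(g-1)p_b)=3$, and let $H'\subset H$ be the subset where $g-1$ is a gap.
Then $0\in H'$, and we must show that $H'\neq H$.

Consider the maximal isotropic subspace $L:=\Span(u^{-1},\dots,u^{-(g-2)},u^{-g})$, and let $b\in H'$.
If $\lambda u^{-g}+\mu u^{-(g-1)}+\cdots$ belongs to $H^0(C_b,gp_b)$, then $\lambda\mu=0$ by isotropy, and so $\mu=0$ because $g-1$ is a gap.
Also, $h^0(C_b,gp_b)=h^0(C_b,(g-2)p_b)+1=4$ by Riemann--Roch.
Hence $\dim(W_b\cap L)=3$.
Thus the $3\times3$ matrix which Proposition \ref{prop:matrix} attaches to $L$ vanishes on $H'$, and it suffices to show that its differential at $0$ has rank at least $2$.

For $h\geq2$ the rank is $3$ by Lemma \ref{lem:independent}.
For $h=1$ we use the basis $1,X,Y,X^2$ of $H^0(D,4q)$, where $X,Y$ are Weierstrass coordinates on $(D,q)$.
As in Lemma \ref{lem:independent}, a non-zero exact combination of $Y\,dX$ and $Y\,d(X^2)$ would have a primitive in $Y^3\,\mathbb{C}[X]$.
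This is impossible, since $Y^3$ has a pole of order $9$ and the primitive has a pole of order at most $7$.
So the rank is at least $2$ in this case too.
\end{proof}

\end{document}
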